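\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Bases of motivic double zeta values of odd weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu found the dimension of the space spanned by the motivic double zeta values $\zm(\mathrm{odd},\mathrm{even})$ of weight $N$. We find the dimension spanned by every subfamily of these values. In particular we list all the bases among them, and we give an integral basis. We also show that if $N\not\equiv1\bmod 6$, then any $\lfloor (N-5)/6\rfloor$ of the products $\zm(\mathrm{odd})\zm(\mathrm{even})$ give a basis of the cokernel in the exact sequence of Li and Liu. If $N\equiv 1\bmod 6$, one more product always suffices to span the cokernel, and for $N=19$ it can be needed.
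\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n_1,\dots,n_r$ with $n_r\geq2$, the real number
\[
\zeta(n_1,\dots,n_r)=\sum_{0<m_1<\cdots<m_r}m_1^{-n_1}\cdots m_r^{-n_r}
\]
is a multiple zeta value of weight $n_1+\cdots+n_r$ and depth $r$. It is the period of an element $\zm(n_1,\dots,n_r)$ of Brown's algebra $\HH$ of motivic multiple zeta values \cite{brown}. We write $\HH_N$ for the part of weight $N$ and $gr_r^{\DD}\HH$ for the graded pieces of the depth filtration. Thus $gr_2^{\DD}\HH_N$ is spanned by the double zeta values of weight $N$, taken modulo $\zm(N)$.

Unless stated otherwise, $N=2K+1\geq5$ is odd. Put
\[
\rho=\Bigl\lfloor\frac N3\Bigr\rfloor,\qquad d=K-1-\rho=\Bigl\lfloor\frac{N-5}{6}\Bigr\rfloor .
\]
Let $\DD_N^{od,ev}\subseteq gr_2^{\DD}\HH_N$ be spanned by the $\zm(r,N-r)$ with $r$ odd and $3\leq r\leq N-2$. Li and Liu \cite[Theorem 1.1]{ll} proved a conjecture of Zagier \cite{zag} by showing that
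\begin{equation}\label{LL}
0\to\DD_N^{od,ev}\xrightarrow{\partial}\mathcal{E}_N\xrightarrow{v}(W_{N-1}^+\oplus W_{N+1}^-)^{\vee}\to0
\end{equation}
is exact. Here $\mathcal{E}_N$ has the basis $\zm(2j+1)\otimes\zm(N-2j-1)$, $1\leq j\leq K-1$, and $W_k^+$, $W_k^-$ are the spaces of odd and of restricted even period polynomials of weight $k$. The maps are recalled in Section \ref{galois}. The last space has dimension $d$, so the content of \eqref{LL} is that $\dim\DD_N^{od,ev}=\rho$.

This counts the relations, but it does not say which of the values are linearly independent. We answer that question completely. The answer becomes simple once $\zm(r,s)$ is indexed by $\min(r,s)$. For $1\leq k\leq K$ put
\[
Z_k=\zm(r,s)+\tfrac12\zm(N),\qquad\text{where }\{r,s\}=\{k,N-k\}\text{ and $r$ is odd}.
\]
Modulo $\zm(N)$, the list $Z_1,Z_2,Z_3,\dots$ reads $\zm(1,N-1)$, $\zm(N-2,2)$, $\zm(3,N-3)$, and so on.

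\begin{Thm}\label{main}
Let $N\geq5$ be odd and let $I$ be any subset of $\{1,\dots,K\}$.

(i) Both in $\HH_N$ and in $gr_2^{\DD}\HH_N$, the $Z_k$ with $k\in I$ span a space of dimension
\[
\min_{0\leq t\leq\rho}\bigl(\rho-t+\#\{k\in I\mid k\leq2t\}\bigr).
\]

(ii) Map the $k$-th basis vector of $\Q^I$ to $\partial Z_k$. The sequence
\[
0\to\Q^I\to\mathcal{E}_N\xrightarrow{v}(W_{N-1}^+\oplus W_{N+1}^-)^{\vee}\to0
\]
is exact if and only if $I=\{k_1<\cdots<k_\rho\}$ with $k_i\leq2i$ for all $i$.

(iii) In $\HH_N$, every $Z_k$ is a linear combination of $Z_1,\dots,Z_\rho$ with integer coefficients.
\end{Thm}

The theorem of Li and Liu is the case $I=\{2,\dots,K\}$ of (i), and our proof does not assume it.

Our second result is the corresponding statement for the right end of \eqref{LL}. Put $P_j=\zm(2j+1)\zm(N-2j-1)$. For $J\subseteq\{1,\dots,K-1\}$, let $d(J)$ be the dimension of the span of the $P_j$, $j\in J$, in the $d$-dimensional space $gr_2^{\DD}\HH_N/\DD_N^{od,ev}$.

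\begin{Thm}\label{coker}
We have $d(J)=\min(\#J,d)$, except possibly when $N\equiv1\bmod6$ and $\#J=d$. In that case $d(J)$ is $d$ or $d-1$. The value $d-1$ occurs for $N=19$ and $J=\{2,4\}$.
\end{Thm}

By the stuffle product, $P_j\equiv\zm(N-2j-1,2j+1)$ in this quotient. So for $N\not\equiv1\bmod 6$, any family as in Theorem \ref{main}(ii), together with any $d$ of the values $\zm(\mathrm{even},\mathrm{odd})$, is a basis of $gr_2^{\DD}\HH_N$.

The proofs have three steps.

\noindent Step 1: Using the invariant theory of the symmetric group $\mathfrak{S}_3$, we replace Zagier's matrix by an explicit $\rho\times K$ matrix with the same relations among its columns.

\noindent Step 2: We show that the new matrix counts lattice paths beside a reflecting wall. Its maximal minors then count families of disjoint paths, and we decide when such a family exists.

\noindent Step 3: We identify $v$ with the Mellin transform on a space of quasimodular forms of depth one. Theorem \ref{coker} then follows from a bound for the zeros of these forms on the imaginary axis.

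The same paths also handle the other parities. For $2\leq k\leq K$ put $Z_k'=\zm(s,r)$, where again $\{r,s\}=\{k,N-k\}$ and $r$ is odd.

\begin{Thm}\label{other}
(i) Let $N\geq 5$ be odd, $2\leq k_1<\cdots<k_l\leq K$ and $1\leq j_1<\cdots<j_l\leq K-1$. Replace $P_{j_1},\dots,P_{j_l}$ by $Z'_{k_1},\dots,Z'_{k_l}$ in the basis $P_1,\dots,P_{K-1}$ of $gr_2^{\DD}\HH_N$. The result is a basis if and only if $k_i\leq2j_i+1$ for all $i$.

(ii) Let $N\geq4$ be even and $1\leq k_1<\cdots<k_l<N/2$. The values $\zm(k_i,N-k_i)$ are linearly independent modulo $\zm(N)$ and the products $\zm(r)\zm(N-r)$ if and only if $l\leq(N-2)/6$ and $k_i\geq2i$ for all $i$.
\end{Thm}

We now describe the closest earlier work. Zagier \cite{zag} found the period polynomials in the kernel of his matrix, and the case $l=K-1$ of Theorem \ref{other}(i) is his Theorem 2. Ma \cite{ma} wrote down the relations among the $Z_k$, in terms of period polynomials and one further relation involving $Z_1$. Ma and Tasaka \cite{mt} observed that adding $\frac12\zeta(N)$ removes the single zeta value from the period polynomial relations. In even weight, Machide \cite{machide} gave $2^{\lfloor(N-2)/6\rfloor}$ generating sets modulo products; Theorem \ref{other}(ii) lists all the bases.

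The use of finite group invariants in depth two is classical \cite{gon,ikz}, and so is the lattice path method \cite{lind,gv}. Lam \cite{lam} and Wang \cite{wang} recently used positivity of the Mellin transform to prove linear independence of periods of cusp forms of a single weight. Step 3 rests on the same principle, but $v$ mixes two weights, which is why quasimodular forms enter. The zeros of such forms were counted by van Ittersum and Ringeling \cite{ir}.

\section{Motivic Galois action and Zagier's matrix}\label{galois}

We begin with the known facts that we use. Set $\zm(0)=-\frac12$, so that $P_K=-\frac12\zm(N)$. By the structure of $\HH$ \cite{brown}, the elements $P_1,\dots,P_K$ are linearly independent. Zagier's formula \cite[Proposition 7]{zag} holds in $\HH$ (see \cite[Section 2]{mt} and \cite[Section 2]{ll}). For $r\geq1$ odd, $s\geq2$ even and $r+s=N$, it says that
\begin{equation}\label{euler}
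\zm(r,s)+\tfrac12\zm(N)=-\sum_{j=1}^{K}\left[\binom{2j}{r-1}+\binom{2j}{s-1}-\delta_{2j,r-1}\right]P_j .
\end{equation}
Together with the stuffle product, this shows that $P_1,\dots,P_{K-1}$ is a basis of $gr_2^{\DD}\HH_N$. The map $\partial$ induced by the motivic Galois action is the isomorphism
\[
\partial:gr_2^{\DD}\HH_N\to\mathcal{E}_N,\qquad \partial P_j=\zm(2j+1)\otimes\zm(N-2j-1).
\]

For even $k$, the space $W_k^{\pm}$ consists of the period polynomials $p\in\Q[X]$ of weight $k$ with $p(0)=0$ and $p(X)=\pm X^{k-2}p(1/X)$. Each of the two spaces has the same dimension as the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb{Z})$. For $(p,q)\in W_{N-1}^+\oplus W_{N+1}^-$, the map $v$ is defined by
\begin{equation}\label{defv}
Xp(X)+X^{N-2}q'(1/X)=\sum_{j=1}^{K-1}v(\partial P_j)(p,q)\,X^{2j}.
\end{equation}
The following is Zagier's half of \eqref{LL}; see \cite[Section 6]{zag} and \cite[Section 2]{ll}.

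\begin{prop}\label{zagier}
The map $v$ is surjective and vanishes on $\partial(\DD_N^{od,ev})$.
\end{prop}

Now put $n=N-2$, and let $V$ be the space of homogeneous polynomials of degree $n$ in $\Q[x,y]$. For $f\in V$ write $f^{\pm}(x,y)=f(x,y)\pm f(y,x)$. Let
\[
A_i=(2x+y)\bigl(x(x+y)\bigr)^{i-1}y^{n-2i+1}\qquad(1\leq i\leq K).
\]
For $1\leq i\leq\rho$, put $R_i=A_i^+$ if $3i<N$ and $R_i=\frac13A_i^+$ if $3i=N$. Define the $\rho\times K$ matrix $R=(R_{i,k})$ by
\[
R_i=\sum_{k=1}^KR_{i,k}\,(x^{k-1}y^{n-k+1})^+ .
\]

\begin{prop}\label{reduce}
There are $Y_1,\dots,Y_\rho\in\HH_N$, linearly independent modulo $\zm(N)$, such that $Z_k=\sum_{i=1}^{\rho}R_{i,k}Y_i$ for $1\leq k\leq K$.
\end{prop}
\noindent{\bf Proof}:
For $1\leq j\leq K$ let $G_j=\bigl((x+y)^{2j}-x^{2j}\bigr)y^{n-2j}$. This lies in $V$, also for $j=K$. The bracket in \eqref{euler} is the coefficient of $x^{r-1}y^{s-1}$ in $G_j^+$. Hence
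\begin{equation}\label{gen}
\mathcal{Z}(x,y):=\sum_{k=1}^KZ_k\,(x^{k-1}y^{n-k+1})^+=-\sum_{j=1}^KP_j\,G_j^+ .
\end{equation}

The group $\mathfrak{S}_3$ acts on $V$ by permuting $x$, $y$ and $z=-x-y$. Let $U\subseteq V$ consist of the polynomials that change sign when $x$ and $z$ are exchanged. In the coordinates $2x+y$ and $y$ these are the polynomials that are odd in $2x+y$, so $\dim U=K$. Both $A_j$ and $G_j$ lie in $U$ and have degree exactly $2j-1$ in $x$. They therefore form two bases of $U$, related by a triangular matrix.

The kernel of $f\mapsto f^+$ on $U$ consists of the polynomials that are alternating under all of $\mathfrak{S}_3$. These are the products of $(x-y)(y-z)(z-x)$ with an invariant of degree $N-5$. The invariants form a polynomial ring in $xy+yz+zx$ and $xyz$. Since $N-5$ is even, the kernel has dimension $\lfloor(N-5)/6\rfloor+1=d+1$. So the image has dimension $K-d-1=\rho$.

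For $i\leq\rho$ we have $n-2i+1\geq i-1$, so the lowest power of $x$ in $R_i$ is $x^{i-1}$. Thus $R_1,\dots,R_\rho$ are independent and form a basis of the image. Write $G_j^+=\sum_iF_{j,i}R_i$ and put $Y_i=-\sum_jF_{j,i}P_j$. Then \eqref{gen} gives the formula for $Z_k$. The block $(F_{j,i})_{j,i\leq\rho}$ is triangular with nonzero diagonal, and $\rho\leq K-1$. So the $Y_i$ are independent modulo $P_K$.
$\hfill\Box$

\begin{rem}
The sum of the six permutations of an element of $U$ is zero. So \eqref{gen} gives
\[
\mathcal{Z}(x,y)+\mathcal{Z}(y,z)+\mathcal{Z}(z,x)=0\qquad(x+y+z=0).
\]
Cyclic summation maps the polynomials symmetric in $x,y$ onto the invariants of degree $n$, a space of dimension $d+1=K-\rho$. Hence this one identity contains all linear relations among the $Z_k$.
\end{rem}

\section{Exactness for subfamilies}\label{paths}

By Proposition \ref{reduce}, the $Z_k$ satisfy the same linear relations as the columns of $R$, both in $\HH_N$ and in $gr_2^{\DD}\HH_N$. Theorem \ref{main} will follow from

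\begin{prop}\label{minor}
Let $1\leq k_1<\cdots<k_\rho\leq K$. The minor $\det(R_{i,k_h})_{1\leq i,h\leq\rho}$ is positive if $k_i\leq2i$ for all $i$, and is zero otherwise.
\end{prop}

We define a weighted directed graph $\Gamma$. Its vertices are the pairs of integers $(a,c)$ with $a,c\geq0$ and $2a+c\leq n$. We call $a$ the position and $c$ the level. From $(a,c)$ there is an edge to each of $(a,c-1)$ and $(a+1,c-1)$ that is a vertex. An edge has weight $1$, unless it starts on the wall $2a+c=n$, in which case it has weight $2$. The sinks are the vertices $(k-1,0)$, $1\leq k\leq K$. The weight of a path is the product of the weights of its edges.

We also add new vertices $u_1,\dots,u_\rho$. From $u_i$ there is an edge of weight $1$ to $(i-1,i-1)$. There is also an edge of weight $2$ to $(i,i-1)$ whenever this is a vertex, that is, whenever $3i<N$. Finally, put
\[
[a,c]=\bigl(x^ay^{n-a-c}(x+y)^c\bigr)^+ .
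\]

\begin{lem}\label{count}
The coefficient of $[k-1,0]$ in $[a,c]$ is the total weight of the paths from $(a,c)$ to $(k-1,0)$. The entry $R_{i,k}$ is the total weight of the paths from $u_i$ to $(k-1,0)$.
\end{lem}
\noindent{\bf Proof}:
Let $c\geq1$. Expanding one factor $x+y$ gives
\[
[a,c]=[a,c-1]+[a+1,c-1].
\]
If $2a+c=n$, the two terms on the right are equal, so $[a,c]=2[a,c-1]$. The first claim follows by induction on $c$. Expanding the factor $2x+y$ gives
\[
A_i^+=[i-1,i-1]+2[i,i-1].
\]
If $3i=N$, then $[i,i-1]=[i-1,i-1]$, so $R_i=[i-1,i-1]$. This proves the second claim.
$\hfill\Box$\\

We use the Lindstr\"om--Gessel--Viennot lemma \cite{lind,gv} in the following form. Take $l$ sources and $l$ sinks in a finite acyclic graph with positive weights. Suppose that every family of $l$ vertex-disjoint paths from the sources to the sinks joins the $i$-th source to the $i$-th sink for each $i$. Then the determinant of the matrix of total path weights is the total weight of these families. In particular it is positive if a family exists, and zero otherwise.

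In $\Gamma$, each step lowers the level by $1$ and raises the position by $0$ or $1$. So two disjoint paths keep their order: if one has the smaller position at some level, it has the smaller position at all lower levels.\\

\noindent{\bf Proof of Proposition \ref{minor}}:
Let $i<i'$. At level $i-1$, a path from $u_i$ has position at most $i$, and a path from $u_{i'}$ has position at least $i'-1\geq i$. If the two paths are disjoint, the first one therefore ends at the smaller position. So the lemma applies, and we must decide when there are disjoint paths from $u_i$ to $(k_i-1,0)$ for $1\leq i\leq\rho$.

A path from $u_i$ ends at position at most $i+(i-1)$. Hence $k_i\leq2i$ is necessary.

Conversely, suppose that $k_i\leq2i$ for all $i$. Let the $i$-th path have position
\begin{equation}\label{path}
a_i(c)=\max(i-1,\;k_i-1-c)
\end{equation}
at level $c$, for $0\leq c\leq i-1$. Each $(a_i(c),c)$ is a vertex, because
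\[
2(i-1)+c\leq3i-3<n,\qquad 2(k_i-1-c)+c\leq2K-2<n .
\]
We have $a_i(i-1)\in\{i-1,i\}$ since $k_i\leq2i$, and $a_i(0)=k_i-1$ since $k_i\geq i$. Also $a_i(c-1)-a_i(c)\in\{0,1\}$. So this is a path from $u_i$ to $(k_i-1,0)$. Both entries of the maximum increase strictly with $i$, so the paths are disjoint.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{main}}:
(i) We compute the rank of the columns of $R$ indexed by $I$. Write $I_t=\{k\in I\mid k\leq2t\}$ and
\[
\mu=\max_{0\leq t\leq\rho}(t-\#I_t)\geq0 .
\]
The claim is that the rank is $\rho-\mu$. Since $R_{i,k}=0$ for $k>2i$, the columns with $k>2t$ are supported in the last $\rho-t$ rows. So the rank is at most $\rho-t+\#I_t$ for every $t$, and hence at most $\rho-\mu$.

For the converse, let $I'$ be obtained from $I$ by adding the $\mu$ smallest elements of $\{1,\dots,K\}\setminus I$, or all of them if there are fewer than $\mu$. For $0\leq t\leq\rho$ we get
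\[
\#I'_t\geq\min(\#I_t+\mu,\;2t,\;K)\geq t .
\]
So the $\rho$ smallest elements of $I'$ satisfy the condition of Proposition \ref{minor}. The columns indexed by $I'$ have rank $\rho$, and those indexed by $I$ have rank at least $\rho-\mu$.

(ii) By (i), the sets $\{2,\dots,K\}$ and $\{1,\dots,K\}$ both give dimension $\rho$. So $\DD_N^{od,ev}$ has dimension $\rho$ and contains the class of $Z_1$. By Proposition \ref{zagier}, $\partial$ embeds it in $\mathrm{Ker}\,v$, which has dimension $K-1-d=\rho$. Hence $\partial(\DD_N^{od,ev})=\mathrm{Ker}\,v$. The sequence is therefore exact if and only if the $Z_k$, $k\in I$, form a basis of $\DD_N^{od,ev}$. Now apply Proposition \ref{minor}.

(iii) By Lemma \ref{count}, $R$ has integer entries and $R_{i,k}=0$ for $k<i$. The only path from $u_i$ to $(i-1,0)$ has constant position and avoids the wall, so $R_{i,i}=1$. Thus the first $\rho$ columns of $R$ form a basis of $\mathbb{Z}^\rho$.
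$\hfill\Box$

\begin{rem}
By (i), the family indexed by $I$ is dependent exactly when $\#\{k\in I\mid k>2t\}>\rho-t$ for some $t\leq\rho$. This forces $t\leq d$. So every nonzero relation among the $Z_k$ has at least $\rho-d+1=K-2d$ terms. Up to a scalar there is exactly one relation of that length, and it involves $Z_{2d+1},\dots,Z_K$. For $N=17$ it is $22Z_5-55Z_6+63Z_7-28Z_8=0$.
\end{rem}

\section{The cokernel}\label{quasi}

In this section we prove Theorem \ref{coker}. As $d=0$ for $N\leq9$, we assume $N\geq11$. The letter $i$ now denotes $\sqrt{-1}$.

Let $M_k$ and $S_k$ be the real vector spaces of modular forms and of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb{Z})$ with real Fourier coefficients. Let $E_2$, $E_4$ be the normalized Eisenstein series and $\Delta$ the discriminant. For even $w\geq0$ put
\[
Q_w=M_w\oplus E_2M_{w-2},\qquad\text{so that}\qquad\dim Q_w=\lfloor w/6\rfloor+1 .
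\]
In particular $\dim Q_{N-11}=d$. For $F\in\Delta Q_w$, the real function $F(it)$ decays faster than any power of $t$ as $t\to0$ and as $t\to\infty$. We write
\[
\Lambda(F,s)=\int_0^\infty F(it)\,t^{s-1}dt .
\]

\begin{prop}\label{mellin}
Let $0\neq F\in\Delta Q_w$. Then $\Lambda(F,s)$ has at most $\lfloor w/6\rfloor$ distinct real zeros if $w\equiv0,4\bmod6$, and at most $\lfloor w/6\rfloor+1$ if $w\equiv2\bmod6$.
\end{prop}

We first bound the zeros of $F$ itself. The next lemma is close to the valence formulas of \cite{ir}, and the quotient $h^*/h$ in its proof is the equivariant function used there. We give a direct argument.

\begin{lem}\label{zeros}
If $0\neq h\in Q_w$, then $h(it)$ has at most $(w+5)/6$ zeros with $t>0$.
\end{lem}
\noindent{\bf Proof}:
Write $h=h_0+E_2h_1$. From $E_2(-1/\tau)=\tau^2E_2(\tau)-6i\tau/\pi$ we get
\begin{equation}\label{star}
h(-1/\tau)=\tau^{w-1}h^*(\tau),\qquad h^*(\tau)=\tau h(\tau)-\frac{6i}{\pi}h_1(\tau).
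\end{equation}
For large $T$, let $\gamma$ be the polygonal path through $e^{\pi i/3}$, $\frac12+iT$, $-\frac12+iT$ and $e^{2\pi i/3}$, in this order. Followed by its image under $\tau\mapsto-1/\tau$, it forms the positively oriented boundary of a region $\Omega$. This region contains $it$ for $1/T<t<T$.

For a path $\beta$ put $\Var_\beta f=\int_\beta\mathrm{Im}(df/f)$, where the finitely many zeros of $f$ on $\beta$ are left out. By the argument principle, $\Var_{\partial\Omega}h$ is the sum of the orders of the zeros of $h$ in $\overline{\Omega}$, each multiplied by the angle of $\Omega$ at that point. The angle is $2\pi$ inside $\Omega$ and $\pi$ at a smooth boundary point.

Let $m$ be the number of zeros of $h$ in $\Omega$. Let $\nu$ be the number of distinct zeros in the interior of one vertical side of $\gamma$; by periodicity it is the same for both sides. Since $\Var_\gamma\tau=\pi/3$, formula \eqref{star} gives
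\begin{equation}\label{arg}
2\pi m+2\pi\nu\leq\frac{(w-1)\pi}{3}+\Var_\gamma h+\Var_\gamma h^* .
\end{equation}

On the vertical sides $h$ and $h_1$ are real. So $h$ contributes nothing there, and $h^*$ contributes the same amount as
\[
\frac{h^*}{h}=\tau-\frac{6i}{\pi}\,\frac{h_1}{h}.
\]
The zeros of $h$ cut the two sides into $2(\nu+1)$ open intervals. On each of them $h^*/h$ is continuous with constant real part $\frac12$ or $-\frac12$, so its argument changes by at most $\pi$. The vertical sides thus contribute at most $2\pi(\nu+1)$.

As $T\to\infty$, the leading terms of $h$ and $h^*$ on the horizontal side have the form $(c_1\tau+c_2)e^{2\pi i\alpha\tau}$, with $\alpha\geq0$ and $(c_1,c_2)\neq(0,0)$. The contribution of such a function tends to $-2\pi\alpha\leq0$. Now \eqref{arg} gives $m\leq(w-1)/6+1+o(1)$, and the lemma follows.
$\hfill\Box$\\

\noindent{\bf Proof of Proposition \ref{mellin}}:
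Write $F=\Delta h$. The functions $\Delta$ and $E_4$ are positive on the imaginary axis. If $w\equiv4\bmod6$, every modular form of weight $w$ or $w-2$ is divisible by $E_4$, so $Q_w=E_4Q_{w-4}$. In all three cases, Lemma \ref{zeros} now shows that the number of zeros of $F(it)$ obeys the stated bound.

Let $t_1,\dots,t_m$ be the points where $F(it)$ changes sign. It suffices to show that $\Lambda(F,s)$ cannot vanish at $m+1$ distinct real points $s_0,\dots,s_m$. Suppose that it does. Choose a nonzero real combination $\phi(t)$ of $t^{s_0},\dots,t^{s_m}$ that vanishes at $t_1,\dots,t_m$. By Descartes' rule of signs for real exponents, $\phi$ has at most $m$ positive zeros counted with multiplicity. So it changes sign exactly at $t_1,\dots,t_m$. Then $\phi(t)F(it)$ has constant sign, and $\int_0^\infty\phi(t)F(it)\,dt/t\neq0$. But this integral is a linear combination of the numbers $\Lambda(F,s_0),\dots,\Lambda(F,s_m)$, a contradiction.
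$\hfill\Box$

\begin{lem}\label{ident}
There is an isomorphism $(W_{N-1}^+\oplus W_{N+1}^-)\otimes\R\cong\Delta Q_{N-11}$ under which $v(\partial P_j)$ becomes the functional
\[
F\mapsto(-1)^j\binom{N-2}{2j}\Lambda(F,2j+1)\qquad(1\leq j\leq K-1).
\]
\end{lem}
\noindent{\bf Proof}:
For $f\in S_{N-1}$ and $g\in S_{N+1}$ put
\begin{align*}
p_f(X)&=\sum_{j=1}^{K-1}(-1)^j\binom{N-3}{2j-1}\Lambda(f,2j)X^{2j-1},\\
q_g(X)&=\sum_{j=1}^{K-1}(-1)^j\binom{N-1}{2j}\Lambda(g,2j+1)X^{N-1-2j}.
\end{align*}
Up to constant factors, these are the odd period polynomial of $f$, and the even period polynomial of $g$ with its multiple of $X^{N-1}-1$ removed. By the Eichler--Shimura theorem \cite[Section 1.1]{kz}, they define isomorphisms $S_{N-1}\cong W_{N-1}^+\otimes\R$ and $S_{N+1}\cong W_{N+1}^-\otimes\R$. By \eqref{defv},
\[
v(\partial P_j)(p_f,q_g)=(-1)^j\binom{N-2}{2j}\left[\frac{2j}{N-2}\Lambda(f,2j)+(N-1)\Lambda(g,2j+1)\right].
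\]
Let $D=\frac1{2\pi i}\frac{d}{d\tau}$. Integration by parts gives $2\pi\Lambda(Df,s+1)=s\Lambda(f,s)$. So the bracket equals $\Lambda(F,2j+1)$, where
\[
F=\frac{2\pi}{N-2}Df+(N-1)g .
\]
Since $Df-\frac{N-1}{12}E_2f\in S_{N+1}$, the map $(f,g)\mapsto F$ is an isomorphism onto $S_{N+1}\oplus E_2S_{N-1}=\Delta Q_{N-11}$.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{coker}}:
Put $w=N-11$. By \eqref{LL} and Lemma \ref{ident}, $d(J)$ is the rank of the functionals $\Lambda(\cdot,2j+1)$, $j\in J$, on the $d$-dimensional space $\Delta Q_w$.

If $N\not\equiv1\bmod6$, then $w\equiv0,4\bmod6$. By Proposition \ref{mellin}, no nonzero $F$ is killed by $d$ of the functionals. So any $d$ of them form a basis of the dual space, and $d(J)=\min(\#J,d)$.

If $N\equiv1\bmod6$, the same argument shows that any $d+1$ of them span the dual space. We claim that any $d-1$ of them are independent. This is trivial for $d=1$. For $d\geq2$, consider the subspace $\Delta E_4Q_{w-4}$ of $\Delta Q_w$. It equals $\Delta E_4^2Q_{w-8}$ and has dimension $d-1$. As $w-8=6(d-2)$, Lemma \ref{zeros} shows that its nonzero elements have at most $d-2$ zeros on the imaginary axis. By the proof of Proposition \ref{mellin}, their Mellin transforms have at most $d-2$ real zeros. So any $d-1$ of the functionals are already independent on this subspace. This gives the formula for $\#J\neq d$, and $d(J)\geq d-1$ for $\#J=d$.

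Finally let $N=19$, so that $d=2$. Substituting \eqref{euler} gives
\[
31416Z_1-15708Z_2+6816Z_3-2409Z_4+620Z_5-88Z_6\equiv156P_2-168P_4
\]
modulo $\zm(19)$. Hence $d(\{2,4\})=1$.
$\hfill\Box$

\section{The other parities}\label{rest}

\noindent{\bf Proof of Theorem \ref{other}(i)}:
By \eqref{euler} and the stuffle product,
\[
Z'_k\equiv\sum_{j=1}^{K-1}\left[\binom{2j}{k-1}+\binom{2j}{n-k+1}\right]P_j\mod\zm(N).
\]
We must decide when the minor of this matrix indexed by $j_1,\dots,j_l$ and $k_1,\dots,k_l$ is nonzero. The bracket is the coefficient of $[k-1,0]$ in $[0,2j]$. By Lemma \ref{count}, it is the total weight of the paths in $\Gamma$ from $(0,2j)$ to $(k-1,0)$.

If $j<j'$, a path from $(0,2j')$ that avoids $(0,2j)$ has positive position at level $2j$. So disjoint paths end in the order of their sources. The minor is therefore nonzero exactly when there are disjoint paths from $(0,2j_i)$ to $(k_i-1,0)$ for all $i$. For this, $k_i-1\leq2j_i$ is clearly necessary.

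Suppose that these inequalities hold. For $0\leq c\leq2j_i$ put
\[
\nu_i(c)=\#\{h<i\mid2j_h\geq c\},\qquad a_i(c)=\max(\nu_i(c),\;k_i-1-c).
\]
We have $2\nu_i(c)+c\leq2j_i<n$ and $2(k_i-1)<n$, so each $(a_i(c),c)$ is a vertex. Moreover $a_i(2j_i)=0$, $a_i(0)=k_i-1$ and $a_i(c-1)-a_i(c)\in\{0,1\}$. If $i<i'$ and $c\leq2j_i$, then $\nu_i(c)<\nu_{i'}(c)$, and hence $a_i(c)<a_{i'}(c)$. So these are disjoint paths as required.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{other}(ii)}:
Now $n=N-2$ is even. Let $\mathcal{L}$ be the quotient of $gr_2^{\DD}\HH_N$ by the products $\zm(r)\zm(N-r)$. We use two known facts; see \cite{gon} and \cite[Section 7]{depth}. First, $\dim\mathcal{L}=\lfloor n/6\rfloor$. Second, with $\zm(N-1,1)$ regularized, the polynomial $f(X,Y)=\sum_{r+s=N}\zm(r,s)X^{r-1}Y^{s-1}$ with coefficients in $\mathcal{L}$ satisfies the double shuffle equations
\[
f(X,Y)+f(Y,X)=0,\qquad f(X,X+Y)+f(Y,X+Y)=0 .
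\]
Define a linear map $\lambda:V\to\mathcal{L}$ by $\lambda\bigl((Xx+Yy)^n\bigr)=f(X,Y)$. As $n$ is even, the two equations say that $\lambda$ changes sign under $x\leftrightarrow y$ and under $y\leftrightarrow z$. So it changes sign under every transposition in $\mathfrak{S}_3$.

Put $\langle a,c\rangle=\bigl(x^ay^{n-a-c}(x+y)^c\bigr)^-$. The space $\mathcal{L}$ is spanned by the $n/2$ elements
\[
\lambda\langle k-1,0\rangle=2\binom{n}{k-1}^{-1}\zm(k,N-k),\qquad1\leq k\leq n/2 .
\]
Let $\sigma=\lceil n/3\rceil$. For $1\leq i\leq\sigma$, write $\langle i-1,i-1\rangle=\sum_kR'_{i,k}\langle k-1,0\rangle$. The polynomial $(x(x+y))^{i-1}y^{n-2i+2}$ is fixed by $x\leftrightarrow z$, so $\lambda\langle i-1,i-1\rangle=0$. Thus each row of $R'$ is a relation among our generators.

We have $\langle a,c\rangle=\langle a,c-1\rangle+\langle a+1,c-1\rangle$, and $\langle a,c\rangle=0$ on the wall $2a+c=n$. So $R'_{i,k}$ counts the paths from $(i-1,i-1)$ to $(k-1,0)$ in $\Gamma$ with the wall deleted. As in Proposition \ref{minor}, disjoint paths end in the order of their sources. A path from $(i-1,i-1)$ ends at position at most $2i-2$. For increasing end positions within these bounds, formula \eqref{path} gives disjoint paths that avoid the wall. Hence the minor of $R'$ with columns $m_1<\cdots<m_\sigma$ is nonzero if and only if $m_t\leq2t-1$ for all $t$.

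In particular $R'$ has rank $\sigma$. Since $n/2-\sigma=\lfloor n/6\rfloor$, its rows span all the relations. So the generators indexed by $I=\{k_1,\dots,k_l\}$ are independent if and only if the columns of $R'$ outside $I$ have rank $\sigma$. This means that $l\leq\lfloor n/6\rfloor$, and that for each $t\leq\sigma$ the $t$-th smallest positive integer outside $I$ is at most $2t-1$. The last condition says that $I$ has fewer than $t$ elements below $2t$. Since $l\leq\sigma$, it holds for all $t\leq\sigma$ exactly when $k_t\geq2t$ for all $t\leq l$.
$\hfill\Box$

\begin{rem}
By the period map, all the relations and spanning statements above hold for the real double zeta values; the independence statements are motivic. For $N\equiv1\bmod6$ we have not determined which sets $J$ of size $d$ have $d(J)=d-1$, and we do not know whether any occur for $N>19$.
\end{rem}

\end{document}
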